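# The local form of Banach's isometric subspace problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the $n$-dimensional subspaces in some connected open subset of the Grassmannian of a normed space are mutually isometric, where $n\ge2$. We prove that on the union of these subspaces the norm either comes from an inner product, possibly semidefinite, or factors through one linear map of rank $n$. This holds for every $n\geq 2$, over the real, complex and quaternionic scalars. For $n\ge3$ convexity is not needed. The result was previously known for real scalars and $n=2,3$.

## 1. Introduction

### Known results

Banach [Ba] asked whether a Banach space $V$ must be a Hilbert space if, for some $2\le n<\dim V$, all its $n$-dimensional subspaces are isometric. Positive answers were given:

- for real $n=2$, by Auerbach, Mazur and Ulam [AMU];
- for $\dim V=\infty$, by Dvoretzky [Dv] and Milman [Mi];
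- for even $n$, and in sufficiently large codimension, by Gromov [Gr];
- for real $n\equiv1 \pmod 4$, $n\ne133$, by Bor, Hernández-Lamoneda, Jiménez-Desantiago and Montejano [BHJM];
- for complex $n\equiv 1\pmod 4$, by Bracho and Montejano [BM];
- for real $n=3$, by Ivanov, Mamaev and Nordskova [IMN1].

In 2026 Lu and Yang [LY] completed the real case; see also the earlier preprint [Zh]. Dai, Deng, Shi, Wu and Yang [DDSWY] adapted their method to the complex case.

These general solutions use the topology of the space of *all* hyperplanes. They give no information if only the subspaces *near a given one* are assumed to be isometric. This is the local Banach problem, and it has non-Hilbertian solutions, namely cylinders. Following work of Ivanov [Iv], Ivanov, Mamaev and Nordskova [IMN2] solved it for real convex bodies and $n=2,3$. To my knowledge it was open for every real $n\ge4$ and for every complex $n\geq 2$.

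### The new result

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, with scalars acting on vectors from the right. Linear maps, subspaces and dimensions are over $\mathbb K$ unless called real.

A *gauge* on a normed space $V$ is a continuous function $N$ with $N(v)>0$ for $v\neq0$ and $N(vs)=sN(v)$ for real $s\ge0$. Neither symmetry nor convexity is assumed. A gauge is *quadratic* if $N^2$ is a real quadratic form. Two subspaces are *isometric* if some linear bijection between them preserves $N$. The Grassmannian $\mathrm{Gr}_n(V)$ has its usual topology: the subspaces near $X$ are the graphs of small linear maps from $X$ to a closed complement.

**Theorem A.** *Let $N$ be a gauge on $V$, and let $2\le n<\dim V\le\infty$. If $n=2$, assume that $N$ is convex. Let $U\subset \mathrm{Gr}_n(V)$ be a nonempty connected open set whose members are mutually isometric. Then at least one of the following holds.*

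**(Q)** *There is a real quadratic form $Q$ on $V$ such that $N^2=Q$ on every $X\in U$.*

**(C)** *There are a subspace $L$, complementary to every $X\in U$, and a gauge $\bar N$ on $V/L$, such that $N(x)=\bar N(x+L)$ whenever $x\in X\in U$.*

*If $N$ is a $\mathbb K$-norm, then the form in (Q) is Hermitian and positive semidefinite.*

For norms, each of (Q) and (C) clearly implies the hypothesis. So Theorem A is a complete classification.

**Corollary B.** *Let $V$ be a normed space and $2\le n<\dim V$.*

1. *If $V$ is strictly convex, then the subspaces isometric to a given non-Hilbertian $n$-dimensional space form a nowhere dense subset of $\mathrm{Gr}_n(V)$.*
2. *Suppose that $\dim V<\infty$ and the norm is real analytic away from $0$. If some nonempty open set of $n$-dimensional subspaces lies in one isometry class, then $V$ is a Hilbert space.*

The next corollary extends [Iv, Theorem 2] from Finsler surfaces to all dimensions.

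**Corollary C.** *Let $M$ be a $C^2$ hypersurface in a strictly convex real normed space of dimension $n+1\ge3$. If the tangent spaces of $M$ are mutually isometric and not Euclidean, then the second fundamental form of $M$ is degenerate at every point.*

### Method

The gauge $N$ need not be differentiable. Nevertheless, the isometries between its sections satisfy an overdetermined system of partial differential equations, which forces them to depend analytically on the section (§§2–3). We continue this family of sections analytically, without regard to the values of $N$ elsewhere. The maximal balanced domain of continuation turns out to be convex (§5).

If this domain is the whole parameter space, we obtain a cylinder or a solution of the global problem. Otherwise the sections degenerate at the boundary. For $n\ge3$ the degenerate sections produce a cylinder or a solution of the global problem *one dimension lower*. For $n=2$ we use extreme points instead.

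Banach's conjecture is the case $U=\mathrm{Gr}_n(V)$ of Theorem A, where (C) is impossible. We do not give an independent proof of that case: the arguments of Gromov and Lu–Yang are an ingredient. They are reproduced in §4 in the generality we need.

## 2. A continuation lemma for overdetermined systems

Let $\mathbb B_R\subset\mathbb R^m$ be the open ball of radius $R$ about $0$. The use of the Nullstellensatz below is classical for linear systems [Sm].

**Lemma 2.1.** *Let $a^1,\dots,a^m:\mathbb R^d\to\mathbb R^l$ be real analytic, and put $A^j=Da^j(0)$. Suppose that $A(\zeta)=\sum\zeta_jA^j$ is injective on $\mathbb C^d$ for every $\zeta\in\mathbb C^m\setminus0$. Then for every $R>1$ there is $\delta>0$ with the following property. Every continuous distributional solution $u:\mathbb B_1\to\mathbb R^d$ of*
$$\sum_j\partial_j\big(a^j(u)\big)=0 \tag{1}$$
*with $\sup|u|<\delta$ is real analytic and extends analytically to $\mathbb B_R$.*

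*Proof.* We may assume $a^j(0)=0$. Write $a^j(u)=A^ju+q^j(u)$, so that $Dq^j(0)=0$. Constants below do not depend on $u$ or on small $\delta$.

*Step 1: interior estimates.* Fix $p>m$. The symbol $A(\zeta)$ is injective for real $\zeta\neq 0$. Mikhlin's multiplier theorem, applied using $(I+A(\zeta)^TA(\zeta))^{-1}$, gives
$$\|v\|_{L^p}\le C\big(\|A(\partial)v\|_{W^{-1,p}}+\|v\|_{W^{-1,p}}\big),\qquad v\in L^p(\mathbb R^m).$$
Take $\chi\in C_c^\infty(\mathbb B_1)$ equal to $1$ on $\mathbb B_{3/4}$. Let $\Delta_h$ be a difference quotient with small step $h$, and put $v=\chi\Delta_hu$. By (1),
$$A(\partial)v=-\sum_j\partial_j\big(\chi\Delta_hq^j(u)\big)+\sum_j(\partial_j\chi)\,\Delta_ha^j(u).$$
The first sum has $W^{-1,p}$ norm at most $C\delta\|v\|_{L^p}$, because $|\Delta_hq^j(u)|\le C\delta|\Delta_hu|$. The second sum and $v$ have $W^{-1,p}$ norm at most $C\delta$, as one sees by moving $\Delta_h$ onto the test function. For small $\delta$ we get $\|v\|_{L^p}\le C\delta$, uniformly in $h$. Hence the $W^{1,p}$ norm of $u$ on $\mathbb B_{3/4}$, and so also a Hölder norm, is at most $C\delta$.

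It follows that $u$ is a weak solution of
$$\sum_{i,j}\partial_i\big((A^i)^TDa^j(u)\,\partial_ju\big)=0 .$$
For small $\delta$ this system satisfies the Legendre–Hadamard condition. By the interior Schauder estimates [GM, Chapter 5], weak solutions of such systems with $C^{k,\alpha}$ coefficients are $C^{k+1,\alpha}$, with interior norm controlled by the $W^{1,2}$ norm. By iteration, $u$ is smooth on $\mathbb B_{1/2}$ and
$$\|u\|_{C^k(\mathbb B_{1/2})}\le C_k\delta\quad\text{for all }k. \tag{2}$$

*Step 2: prolongation.* The $d\times d$ minors of $A(\zeta)$ have no common zero in $\mathbb C^m\setminus 0$. By the Nullstellensatz and Cramer's rule there is $k\ge2$ such that
$$\zeta^\alpha I=M_\alpha(\zeta)A(\zeta)\qquad\text{for all }|\alpha|=k.$$
Here $M_\alpha$ is a matrix of real homogeneous polynomials of degree $k-1$. Applying $M_\alpha(\partial)$ to (1) gives
$$\partial^\alpha u=-M_\alpha(\partial)\sum_j\partial_j\big(q^j(u)\big).$$
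On the right, derivatives of order $k$ occur linearly, with coefficients that depend only on $u$ and vanish at $u=0$. The remaining terms are analytic in $J=(u,Du,\dots,D^{k-1}u)$ and vanish at $J=0$. For small $\delta$ we can therefore solve for $D^ku$. On $\mathbb B_{1/2}$ we obtain
$$\partial_jJ=\Psi_j(J),$$
where the $\Psi_j$ are fixed maps, analytic near $0$, with $\Psi_j(0)=0$.

*Step 3: continuation.* For $\lambda\in\mathbb B_R$ consider the ordinary differential equation
$$\gamma'=\sum_j\lambda_j\Psi_j(\gamma),\qquad\gamma(0)=J(0).$$
Zero is an equilibrium, and $J(0)$ is small by (2). So for small $\delta$ the solution exists on $[0,1]$ for all $\lambda\in\mathbb B_R$, and it depends analytically on $\lambda$. Let $\tilde u(\lambda)$ be the first component of $\gamma(1)$. For $|\lambda|<1/2$ we have $\gamma(s)=J(s\lambda)$, so $\tilde u=u$ there.

Equation (1) is invariant under translations and dilations. The same argument on small balls therefore shows that $u$ is analytic throughout $\mathbb B_1$. Hence $\tilde u=u$ on $\mathbb B_1$. ∎

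## 3. Coherent families

Let $X=\mathbb K^n$, $n\ge2$. Vectors and matrices carry their standard Euclidean norms $|\cdot|$, and $x^*$ is the conjugate transpose of $x$. Fix a gauge $f$ on $X$, and put
$$\mathcal O=\{f\circ B:B\in GL(X)\},\qquad G=\{B\in GL(X):f\circ B=f\}.$$
Give $\mathcal O$ the topology of locally uniform convergence.

**Lemma 3.1.** *Suppose that $B_j\in\mathrm{End}(X)$ and that $f\circ B_j$ converges pointwise on a dense set. Then $(B_j)$ is bounded, and $f\circ B_j\to f\circ B$ locally uniformly for some $B\in \mathrm{End}(X)$. The limit vanishes exactly on $\ker B$ and is invariant under translation by $\ker B$.*

*Proof.* We have $f(x)\ge c|x|$ for some $c>0$, and a dense set contains a basis. So $(B_j)$ is bounded. For every limit point $B$, the continuous function $f\circ B$ equals the pointwise limit on the dense set. The assertions follow. ∎

In particular, isometry classes are closed in Grassmannians. Also, $G$ is a compact Lie group, and the natural bijection $G\backslash GL(X)\to\mathcal O$ is a homeomorphism.

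For $g\in\mathcal O$, let $\mathfrak m$ be a real complement in $\mathrm{End}(X)$ to the Lie algebra of the stabilizer of $g$. Then $u\mapsto g\circ e^u$ maps a neighbourhood of $0$ in $\mathfrak m$ homeomorphically onto a neighbourhood of $g$ in $\mathcal O$. We call this *the chart at $g$*.

Let $E=\mathrm{Hom}(X,\mathbb K^c)$, where $c\geq1$. We regard $E$ as a real Euclidean space.

**Definition.** A *coherent family* on an open set $D\subset E$ is a continuous map $\lambda\mapsto f_\lambda\in\mathcal O$ such that
$$f_\lambda(x)=f_\mu(x)\qquad\text{whenever }[\lambda,\mu]\subset D\text{ and }\lambda x=\mu x. \tag{3}$$

Coherence is a local property, since segments can be subdivided. The basic example is $f_\lambda(x)=N(x,\lambda x)$, where $N$ is a gauge on $X\oplus\mathbb K^c$ and the graphs of all $\lambda\in D$ are isometric to $(X,f)$.

**Proposition 3.2.**

**(a)** *A coherent family is locally of the form $f\circ B_\lambda$, with $B_\lambda$ real analytic in $\lambda$.*

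**(b)** *Two coherent families on a connected open set coincide if they agree on a nonempty open subset.*

**(c)** *Let $(f_\lambda)$ be coherent on a convex open set $D$. Suppose that $f_\lambda$ converges in $\mathcal O$ as $\lambda\to\lambda_0\in\partial D$. Then some ball $\mathbb B$ centred at $\lambda_0$ carries a coherent family that agrees with $(f_\lambda)$ on $\mathbb B\cap D$.*

*Proof.* We use the following fact. A finite sum of distributional derivatives of exponentially decaying continuous functions has a real analytic Fourier transform. Hence it vanishes if all its moments vanish.

*Step 1: conservation laws.* Let $\mathcal Z$ be the set of real polynomial maps $Z:X\to E$ with $Z(x)x=0$ for all $x$. It is a module over the real polynomials on $X$. For each $\mu\in E$ it contains
$$Z_\mu(x)=|x|^2\mu-(\mu x)x^*.$$
We claim that a continuous family in $\mathcal O$ is coherent if and only if, in the sense of distributions,
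$$\operatorname{div}_\lambda\int_XZ(x)e^{-f_\lambda(x)}\,dx=0\qquad\text{for all }Z\in\mathcal Z. \tag{4}$$

For $\varphi\in C_c^\infty(D)$ put
$$h(x)=\int_D \big(\nabla\varphi(\lambda)\cdot Z(x)\big)\,e^{-f_\lambda(x)}\,d\lambda .$$
If the family is coherent, then $\lambda\mapsto f_\lambda(x)$ is locally constant in the direction $Z(x)$. So $h=0$, which gives (4).

Conversely, apply (4) to all polynomial multiples of $Z$. This shows that all moments of $h$ vanish, so $h=0$. If $x\neq0$ and $\mu x=0$, take $Z=Z_\mu$. We find that $\lambda\mapsto e^{-f_\lambda(x)}$ has zero distributional derivative in the direction $\mu$. This is (3).

In the chart at $g$, equation (4) reads $\operatorname{div}a_Z(u(\lambda))=0$, where
$$a_Z(u)=\int_X Z(x)e^{-g(e^ux)}\,dx=e^{-\operatorname{tr}_{\mathbb R}u}\int_XZ(e^{-u}x)e^{-g(x)}\,dx .$$
The second expression shows that $a_Z$ is real analytic on all of $\mathfrak m$.

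*Step 2: the symbol.* Let $0\ne\zeta\in E\otimes_{\mathbb R}\mathbb C$ and $w=w_1+iw_2\in\mathfrak m\otimes_{\mathbb R}\mathbb C$. Extend the inner product of $E$ complex bilinearly. Suppose that
$$\zeta\cdot Da_Z(0)w=0\qquad\text{for all }Z\in\mathcal Z.$$
We show that $w=0$.

Let $\sigma_j$ be the distributional derivative of $e^{-g}$ along the vector field $x\mapsto w_jx$, and put $\sigma=\sigma_1+i\sigma_2$. Then $Da_Z(0)w=\langle\sigma,Z\rangle$.

Choose $\mu\in E$ of rank one with $\zeta\cdot\mu\ne0$. Since $n\ge2$, the kernel of $\mu$ is nonzero, and on it $Z_\mu(x)=|x|^2\mu$. So $P(x)=\zeta\cdot Z_\mu(x)$ is a nonzero polynomial. By assumption all moments of $P\sigma$ vanish, so $P\sigma=0$. Thus the real distributions $\sigma_1$ and $\sigma_2$ vanish on $\{P\ne0\}$.

An orbit $s\mapsto e^{sw_j}x$ with $P(x)\neq0$ meets $\{P=0\}$ only at isolated times. Hence the continuous function $g$ is constant on it. Such points $x$ are dense, so $e^{sw_j}$ preserves $g$. By the choice of $\mathfrak m$, we get $w_j=0$.

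By compactness of $\{|\zeta|=|w|=1\}$, finitely many $Z\in\mathcal Z$ suffice for this conclusion. The corresponding equations (4) form a system to which Lemma 2.1 applies.

*Step 3: conclusion.* For (a), use the chart at $f_\lambda$ and apply Lemma 2.1 on a small ball about $\lambda$, after rescaling. It follows that the moments of $e^{-f_\lambda}$ are analytic in $\lambda$. They determine $f_\lambda$, which gives (b).

For (c), use the chart at the limit $g$, so that $u(\lambda)\to0$ as $\lambda\to\lambda_0$. Fix a ball in $D$ with centre $\lambda_1$ and radius $\rho$, and fix $R>|\lambda_1-\lambda_0|/\rho$. For $0<\varepsilon<1$, the ball with centre $\lambda_0+\varepsilon(\lambda_1-\lambda_0)$ and radius $\varepsilon\rho$ lies in $D$. For small $\varepsilon$, Lemma 2.1 extends $u$ analytically from this ball to the concentric ball of radius $R\varepsilon\rho$. The larger ball contains $\lambda_0$.

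By analyticity, the extension satisfies *all* the equations (4). So it defines a coherent family. By (b), this family agrees with the given one on the convex intersection of the larger ball with $D$. ∎

## 4. The global theorem

The argument of this section is due to Gromov [Gr] in the even case and to Lu and Yang [LY] in the odd case. Its complex version is in [DDSWY].

**Theorem 4.1.** *Let $N$ be a gauge on $V=\mathbb K^{n+1}$, $n\ge2$. If all hyperplanes of $V$ are isometric to $(X,f)$, then $f$ is quadratic.*

*Proof.* Let $S$ be the Euclidean unit sphere of $V$, of real dimension $k\geq2$. By Proposition 3.2(a), isometries $X\to z^\perp$ can locally be chosen to depend smoothly on $z\in S$. So they form a smooth principal $G$-bundle over $S$. Let $\theta:S^{k-1}\to G$ be its clutching map.

*Suppose $k$ is even.* Then $\mathbb K=\mathbb R$, and the associated bundle with fibre $X$ is $TS$. Let $S_X$ be the unit sphere of a $G$-invariant inner product, and let $y\in S_X$. If $G$ is not transitive on $S_X$, then the map $z\mapsto\theta(z)y$ into $S_X$ is not onto, and so it is null-homotopic. This gives a nowhere vanishing vector field on the even-dimensional sphere $S$, which is impossible. So $G$ is transitive, and $f$ is constant on $S_X$.

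*Suppose $k$ is odd.* The positive even-degree homotopy groups of a compact Lie group are finite [Se]. So the bundle becomes trivial after pullback by a smooth map $\phi:S\to S$ of some degree $\kappa>0$. We obtain isometries $T(z):X\to\phi(z)^\perp$ depending smoothly on $z\in S$. Extend $T$ to a smooth map from the closed unit ball of $V$ to $\mathrm{Hom}(X,V)$.

For $y\ne0$ put $\Phi_y(z)=T(z)y$. On $S$, this map takes values in the null set $\{N=f(y)\}$. It is orthogonal to $\phi$ there, and so homotopic to $\phi$ in $V\setminus0$. Hence $\Phi_y$ has degree $\kappa$ over $\{N<f(y)\}$ and degree $0$ over $\{N>f(y)\}$. For $j=0,2$, the change of variables formula gives
$$\int_{|z|\le1}|\Phi_y|^j\,{\det}_{\mathbb R}D\Phi_y\,dz=\kappa\, f(y)^{k+1+j}\int_{N<1}|v|^j\,dv .$$
The left side is a real polynomial in $y$. So $f^{k+1}$ and $f^{k+3}$ are polynomials. Thus $f^2$ is a rational function whose $\frac{k+1}2$-th power is a polynomial. By unique factorization $f^2$ is a polynomial, and it is homogeneous of degree $2$. ∎

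## 5. The local theorem for hyperplanes

Let $X$ be a subspace of a finite-dimensional space $V$. Call $N$ *cylindrical at $X$* if there is a linear projection $P:V\to X$ such that $N=N\circ P$ on an open cone containing $X\setminus0$.

**Theorem 5.1.** *Let $N$ be a gauge on $V=X\oplus\mathbb K$, convex if $n=2$, and put $f=N|_X$. If all hyperplanes near $X$ are isometric to $X$, then $f$ is quadratic or $N$ is cylindrical at $X$.*

The proof occupies this section. Now $E=X^*$. Put $e=(0,1)$. For some $r>0$ we have the coherent family
$$f_\lambda(x)=N(x+e\lambda(x)),\qquad|\lambda|<r. \tag{5}$$
Note that for $x\ne0$, the values $\lambda(x)$ with $|\lambda|<r$ are exactly the scalars $t$ with $|t|<r|x|$.

### 5.1. Boundary values

Consider any coherent family on a convex open set $D\subset X^*$. By (3), the formula
$$F(x,\lambda(x))=f_\lambda(x)$$
defines a positive function $F$ on $W_D=\{(x,\lambda(x)):x\ne0,\ \lambda\in D\}$. The set $W_D$ is open and $F$ is continuous. Indeed, for $(x,t)$ near $(x_1,\lambda_1(x_1))$ one can use $\lambda=\lambda_1+(t-\lambda_1(x))x^*/|x|^2$.

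A point $\lambda_0\in\partial D$ is *smooth* if $D$ has only one real supporting hyperplane there. Smooth points are dense in $\partial D$ [Sch, §2.2]. A smooth point has a *normal* $z\in X\setminus0$, unique up to a positive factor, such that
$$\operatorname{Re}\lambda(z)<\operatorname{Re}\lambda_0(z)\qquad\text{for all }\lambda\in D.$$

**Lemma 5.2.** *Let $\lambda_0\in\partial D$ be smooth, with normal $z$. Then the locally uniform limit $f_{\lambda_0}=\lim_{\lambda\to\lambda_0}f_\lambda$ exists, and one of the following holds.*

- *$f_{\lambda_0}\in\mathcal O$. We then call $\lambda_0$ **regular**.*
- *$f_{\lambda_0}$ vanishes exactly on $z\mathbb K$ and is invariant under translation by $z\mathbb K$. We then call $\lambda_0$ **singular**.*

*Moreover, if each of $\lambda,\mu$ is a point of $D$ or a smooth boundary point, then*
$$\lambda(x)=\mu(x)\ \Longrightarrow\ f_\lambda(x)=f_\mu(x). \tag{6}$$

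*Proof.* Let $x\notin z\mathbb K$. We claim that $\lambda_0(x)$ lies in the open convex set $\{\lambda(x):\lambda\in D\}\subset\mathbb K$. Otherwise, separation gives a scalar $a\ne0$ with $\operatorname{Re}\lambda(xa)<\operatorname{Re}\lambda_0(xa)$ for all $\lambda\in D$. Then $xa$ is a positive multiple of $z$, a contradiction.

So $(x,\lambda_0(x))\in W_D$, and
$$f_\lambda(x)=F(x,\lambda(x))\to F(x,\lambda_0(x))>0.$$
By Lemma 3.1 the limit exists locally uniformly and equals $f\circ B$, with $\ker B\subset z\mathbb K$. This gives the dichotomy.

For (6), fix $\nu\in D$. Apply (3) to $(1-s)\lambda+s\nu$ and $(1-s)\mu+s\nu$, and let $s\downarrow0$. ∎

### 5.2. The maximal balanced domain is convex

A set in $X^*$ is *balanced* if it is stable under $\lambda\mapsto a\lambda$ for all scalars with $|a|\le1$. Let $\Omega$ be the union of all balanced open sets that carry a coherent family agreeing with (5) near $0$.

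The intersection of two balanced sets is connected. So by Proposition 3.2(b) these families glue to a single coherent family $(f_\lambda)$ on $\Omega$. Formula (5) holds for $|\lambda|<r$, but need not hold elsewhere in $\Omega$.

**Lemma 5.3.** *Let $D\subset\Omega$ be open, convex and balanced, and let $\lambda_0\in\partial D$ be smooth. If $a\lambda_0$ is regular for every $|a|=1$, then $\lambda_0\in\Omega$.*

*Proof.* Proposition 3.2(c) gives an extension of the family from $D$ to a ball $\mathbb B_a$ centred at each $a\lambda_0$. If two such balls meet, their intersection contains a point of the segment between their centres. That segment lies in $\bar D$, so the intersection meets $D$. By Proposition 3.2(b), the two extensions agree on the intersection.

We obtain a coherent family on the open set $D\cup\bigcup_a\mathbb B_a$. This set contains the compact set $\{a\lambda_0:|a|\le1\}$, and hence an $\varepsilon$-neighbourhood of it. That neighbourhood is balanced, so it lies in $\Omega$. ∎

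The next statement is analogous to Bochner's tube theorem.

**Proposition 5.4.** *$\Omega$ is convex.*

*Proof.* Let $\lambda_1,\lambda_2\in\Omega$. Let $S$ be the closed $\varepsilon$-neighbourhood of $\{a\lambda_i:|a|\le1,\ i=1,2\}$, with $\varepsilon$ so small that $S\subset\Omega$. Its convex hull $C$ is compact and balanced. All boundary points of $C$ are smooth, since $C$ is the $\varepsilon$-neighbourhood of a convex set. Put
$$s=\sup\{s'\in(0,1]:s'C\subset\Omega\},\qquad D=\operatorname{int}(sC)\subset\Omega .$$

Let $\lambda_0\in\partial D$ have normal $z$. The function $\operatorname{Re}\lambda(z)$ attains its maximum over $sC$ at $\lambda_0$. It also attains it at some $\mu\in sS\subset\Omega$. Since $sC$ is balanced, $\lambda(z)$ is real at every maximum point. Hence $\lambda_0(z)=\mu(z)$, and
$$\lim_{\tau\uparrow1}f_{\tau\lambda_0}(z)=\lim_{\tau\uparrow1}f_{\tau\mu}(z)=f_\mu(z)>0 .$$

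So every point of $\partial D$ is regular. By Lemma 5.3, the compact set $sC$ lies in the open set $\Omega$. This forces $s=1$, so $[\lambda_1,\lambda_2]\subset C\subset\Omega$. ∎

### 5.3. The case $\Omega=X^*$

**Lemma 5.5.** *If $\Omega=X^*$, then the conclusion of Theorem 5.1 holds.*

*Proof.* The function $F$ is now defined on $V\setminus e\mathbb K$. Put $F(0)=0$. Every hyperplane not containing $e$, equipped with $F$, is isometric to $(X,f)$.

Let $H$ be a hyperplane containing $e$. Let $H_j\to H$ be any hyperplanes not containing $e$. Choose linear isomorphisms $T_j:X\to H_j$ converging to an isomorphism $T:X\to H$. The gauges $F\circ T_j\in\mathcal O$ converge to $F\circ T$ off the line $T^{-1}(e\mathbb K)$. By Lemma 3.1, $F|_{H\setminus e\mathbb K}$ has a continuous extension
$$F_H=f\circ B_H,$$
where $B_H:H\to X$ is linear and $\ker B_H\subset e\mathbb K$. Moreover, $F\circ T_j\to F_H\circ T$ locally uniformly.

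Suppose that $v_j\notin e\mathbb K$ and $v_j\to v\in e\mathbb K\setminus0$. We can choose the $H_j$ above so that $v_j\in H_j$. Locally uniform convergence then gives $F(v_j)\to F_H(v)$. So $F$ extends continuously to $V\setminus0$, and by homogeneity to $V$. This extension restricts to $F_H$ on every hyperplane $H\ni e$.

If $F(e)>0$, then every $B_H$ is invertible. So $F$ is a gauge all of whose hyperplanes are isometric to $(X,f)$. By Theorem 4.1, $f$ is quadratic.

If $F(e)=0$, then $\ker B_H=e\mathbb K$ for every $H\ni e$. These hyperplanes cover $V$, so $F(x,t)=f(x)$ everywhere. Since $N=F$ for $|t|<r|x|$, the gauge $N$ is cylindrical at $X$. ∎

### 5.4. The case $\Omega\neq X^*$

Let $\Sigma$ be the set of singular smooth points of $\partial\Omega$. Lemma 5.3, applied with $D=\Omega$, shows:
$$\text{every smooth }\lambda\in\partial\Omega\text{ has a multiple }a\lambda\in\Sigma\text{ with }|a|=1. \tag{7}$$
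Since $\Omega$ is balanced, the normal $z_\lambda$ at $\lambda\in\Sigma$ can be scaled so that
$$\lambda(z_\lambda)=1,\qquad|\mu(z_\lambda)|<1\quad(\mu\in\Omega). \tag{8}$$
In particular $|z_\lambda|\le1/r$.

Let $\pi_\lambda x=x-z_\lambda\lambda(x)$. This is the projection of $X$ onto $\ker\lambda$ along $z_\lambda\mathbb K$. The function $f_\lambda$ is invariant along $z_\lambda\mathbb K$, and by (6) it equals $f_0=f$ on $\ker\lambda$. Therefore
$$f_\lambda=f\circ\pi_\lambda\qquad(\lambda\in\Sigma). \tag{9}$$

**Proof of Theorem 5.1 for $n\ge3$.** By Lemma 5.5 we may assume $\Omega\ne X^*$. Then $\Sigma\neq\emptyset$.

*Case 1: all $z_\lambda$ are equal to one vector $z$.* By (7) and (8), $|\lambda(z)|=1$ at smooth boundary points, and hence on all of $\partial\Omega$. So $\Omega$ is open and closed in the connected set $\{|\lambda(z)|<1\}$, and equals it. By (7) and (8) again, $\Sigma=\{\lambda:\lambda(z)=1\}$.

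Let $x\notin z\mathbb K$ and $|t|<r|x|$. There are $\lambda\in\Sigma$ and $|\mu|<r$ with $\lambda(x)=\mu(x)=t$. By (5), (6) and (9),
$$N(x,t)=f_\mu(x)=f_\lambda(x)=f(x-zt).$$
By continuity this holds whenever $|t|<r|x|$. So $N$ is cylindrical at $X$.

*Case 2: the $z_\lambda$ are not all equal.* Take $\lambda,\mu\in\Sigma$ with $z_\lambda\ne z_\mu$, and put $Y=\ker(\lambda-\mu)$. By (6) and (9),
$$f\circ\pi_\lambda=f\circ\pi_\mu\quad\text{on }Y. \tag{10}$$
If $z_\lambda\in Y$, then $\mu(z_\lambda)=1$, and (10) gives $0=f(z_\lambda-z_\mu)$, which is false. So $z_\lambda\notin Y$, and likewise $z_\mu\notin Y$.

Hence $\pi_\lambda:Y\to\ker\lambda$ and $\pi_\mu:Y\to\ker\mu$ are isomorphisms. By (10), $\ker\lambda$ and $\ker\mu$ are isometric subspaces of $(X,f)$. Two points of $\Sigma$ with the same normal can each be compared with a third point whose normal is different. Thus all the hyperplanes $\ker\lambda$, $\lambda\in\Sigma$, are isometric.

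These hyperplanes are dense among all hyperplanes of $X$. Indeed, fix $\lambda\in\Sigma$. By (8), the ray through any $\nu\in X^*$ with $\nu(z_\lambda)\ne0$ meets $\partial\Omega$. Now use the density of smooth points and (7).

Isometry classes are closed, so *all* hyperplanes of $X$ are isometric. Since $n-1\ge2$, Theorem 4.1 shows that $f$ is quadratic on each of them. Any two vectors of $X$ lie in a hyperplane. So $f^2$ satisfies the parallelogram law, and $f$ is quadratic. ∎

**Proof of Theorem 5.1 for $n=2$.** Here $N$ is convex. We now vary the transversal vector $e$ in the affine hyperplane $\mathbb A=X\times\{1\}$. Each $e\in\mathbb A$ gives a family (5), with its own $r$, and a convex domain $\Omega_e$. The conclusion of the theorem does not depend on $e$. So by Lemma 5.5 it suffices to refute the assumption that $\Omega_e\ne X^*$ for all $e\in\mathbb A$.

Let $y$ be an extreme point of the convex body $\{f\le1\}\subset X$. Call $v\in\mathbb A$ *flat at $y$* if $N(y+vs)=1$ for all small real $s$.

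At most one vector is flat at $y$. Indeed, if $v$ and $v'$ are flat, then by convexity the points $y\pm(v-v')s/2\in X$ lie in $\{f\le1\}$ for small $s$. So $v=v'$. Denote the flat vector by $v(y)$ when it exists. Put $y^\perp=\{\lambda\in X^*:\lambda(y)=0\}$.

*Claim.* If $y^\perp\not\subset\Omega_e$, then $v(y)$ exists and equals $e+z$, where $0\neq z\in X$ and $|\mu(z)|\le1$ for all $\mu\in\Omega_e$.

To prove this, first let $\lambda\in\Sigma$ and $0\ne y'\in\ker\lambda$. Let $s$ be real with $|s|\le r|y'|/3$. The point $x=y'+z_\lambda s$ satisfies $\lambda(x)=s$ and $|s|<r|x|$. So (5), (6) and (9) give
$$N\big(y'+(e+z_\lambda)s\big)=N(x+es)=f_\lambda(x)=f(y'). \tag{11}$$
By hypothesis there is $\lambda_\infty\in y^\perp\cap\partial\Omega_e$. Approximate it by smooth boundary points and use (7). We get $\lambda_j\in\Sigma$ converging to a unit scalar multiple of $\lambda_\infty$, and vectors $y_j\in\ker\lambda_j$ converging to $y$. After passing to a subsequence, $z_{\lambda_j}\to z$. Then $|\lambda_\infty(z)|=1$, so $z\neq0$. Passing to the limit in (8) and (11) proves the claim.

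Choose linearly independent extreme points $y_1,y_2$. We have $y_1^\perp+y_2^\perp=X^*$. So no $\Omega_e$, being a proper convex subset, contains both $y_1^\perp$ and $y_2^\perp$. By the claim, one of the flat vectors exists, say $v(y_1)$.

Take $e=v(y_1)$. Then $y_1^\perp\subset\Omega_e$, since otherwise the claim would give $v(y_1)\neq e$. Hence $y_2^\perp\not\subset\Omega_e$. By the claim, $v(y_2)=e+z$, where $z\neq0$ and $|\mu(z)|\le1$ for all $\mu\in y_1^\perp$. The last condition forces $z\in y_1\mathbb K$. Thus
$$0\ne v(y_2)-v(y_1)\in y_1\mathbb K .$$
Repeating the argument with $e=v(y_2)$ shows that the same vector lies in $y_2\mathbb K$. This contradicts the independence of $y_1$ and $y_2$. ∎

## 6. Proof of Theorem A and the corollaries

The set $\mathcal U=\bigcup_{X\in U}(X\setminus0)$ is open and connected. Since the members of $U$ are isometric, $N$ is quadratic on all of them or on none.

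### The quadratic case

Let $w\in X\in U$ with $w\ne0$, and let $W\supset X$ be any finite-dimensional subspace. Pick $w'\in X$ independent of $w$. Every pair $(v,v')$ in $W$ near $(w,w')$ lies in a common member of $U$. So $N^2(v+v's)$ is a polynomial of degree at most $2$ in the real variable $s$.

Thus, near $w$ in $W$, the distribution $\partial_{v'}^3N^2$ vanishes for an open set of directions $v'$. All third derivatives therefore vanish. By homogeneity, $N^2|_W$ is a quadratic form near $w$.

Since $W$ is arbitrary,
$$Q_w(v)=\tfrac12\tfrac{d^2}{ds^2}\Big|_{s=0}N^2(w+vs)$$
is a real quadratic form on $V$, with $Q_w(w)=N(w)^2$. For the same reason, $w\mapsto Q_w(v)$ is constant along segments in $\mathcal U$. So $Q_w$ does not depend on $w$, which proves (Q).

Suppose that $N$ is a norm. Then $Q$ is convex near a point, so it is positive semidefinite. Also, $Q(va)=|a|^2Q(v)$ holds on $\mathcal U$, and hence everywhere. So $Q$ is Hermitian.

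### The non-quadratic case

*Step 1: $N|_W$ is cylindrical at $X$, for every $X\in U$ and every finite-dimensional $W\supsetneq X$.*

Write $W=X\oplus\mathbb K^c$ and $f=N|_X$, and let $\mathfrak g$ be the Lie algebra of $G$. By Proposition 3.2(a), for small $\lambda\in\mathrm{Hom}(X,\mathbb K^c)$ we have
$$N(x,\lambda x)=f(B_\lambda x),$$
with $B_\lambda$ analytic and $B_0=I$.

For $0\neq t\in\mathbb K^c$, apply Theorem 5.1 in $X\oplus t\mathbb K$. It gives $b(t)\in X$ such that
$$N(x,t\ell(x))=f\big(x+b(t)\ell(x)\big) \tag{12}$$
for all $x\in X$ and all small $\ell\in X^*$. Put $b(0)=0$. By (12), $(I+b(t)\ell)B_{t\ell}^{-1}\in G$. Differentiating at $\ell=0$ gives
$$b(t)\ell-dB_0(t\ell)\in\mathfrak g\qquad\text{for all }\ell\in X^*. \tag{13}$$

If $\beta\in X$ and $\beta\ell\in\mathfrak g$ for all $\ell$, then $\beta=0$. Otherwise some $\beta\ell$ would have eigenvalue $1$, which is impossible because $G$ is compact. So (13) determines $b(t)$. Since $dB_0$ is real linear and $(ta)\ell=t(a\ell)$, it follows that $b$ is $\mathbb K$-linear.

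Choose $\rho>0$ so that, for $|\lambda|<\rho$, the graph of $\lambda$ lies in $U$ and $I+b\lambda$ is invertible. For $|t|=1$, both sides of (12) are then coherent families on $\{|\ell|<\rho\}$. By Proposition 3.2(b) they agree on this whole ball. Hence
$$N(x,t)=f(x+b(t))\qquad\text{for }|t|<\rho|x|.$$
This proves Step 1, with the projection $P(x,t)=x+b(t)$.

*Step 2: gluing.* For $X\in U$ put
$$L_X=\{v\in V:\ \text{for each }x\in X\setminus0,\ \ N(x+vs)=N(x)\text{ for all small real }s\}.$$
With $W$ and $P$ as in Step 1, we have $L_X\cap W=\ker P$. The inclusion $\supset$ is clear. If $Pv\ne0$, then the choice $x=Pv$ shows that $v\notin L_X$. Since $W$ is arbitrary, $L_X$ is a subspace complementary to $X$. Let $\bar N_X$ be the gauge on $V/L_X$ obtained from $N|_X$ through the isomorphism $X\to V/L_X$.

Any $X'$ sufficiently close to $X$ is joined to $X$ in $U$ by a path of graphs $X_s=\{x+s\Lambda x\}$, $0\le s\le1$. Let $W$ be any finite-dimensional subspace, of dimension greater than $n$, that contains this path. Let $P_s:W\to X_s$ be given by Step 1.

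For $s'$ near $s$, the set $X_{s'}\setminus0$ lies in the open cone of $W$ on which $N=N\circ P_s$. So $\ker P_s\subset L_{X_{s'}}\cap W$, and equality holds by dimension. Also, $P_s:X_{s'}\to X_s$ preserves $N$. Hence both $L_{X_s}\cap W$ and the induced gauge on the quotient are independent of $s$.

Since $W$ is arbitrary, $(L_{X'},\bar N_{X'})=(L_X,\bar N_X)$. This pair is thus locally constant on the connected set $U$, and so it is constant. This proves (C) and completes the proof of Theorem A. ∎

### The corollaries

In case (C), take $w\in\mathcal U$ and $0\ne v\in L$. Then $N(w+vs)$ is constant for small real $s$. This is impossible for a strictly convex norm. It is also impossible for an analytic norm, which would then be constant on the whole line. So in both situations (Q) holds on every connected open set of mutually isometric subspaces.

Isometry classes are closed, so Corollary B(1) follows. In B(2), the identity $N^2=Q$ extends from $\mathcal U$ to $V\setminus0$ by analyticity.

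For Corollary C, suppose that the second fundamental form is nondegenerate at some point. Then the Gauss map $q\mapsto T_qM$ is a local diffeomorphism there. So the tangent spaces fill an open set of hyperplanes, which contradicts Corollary B(1). ∎

**Remark.** In the proof of the dichotomy, convexity of $N$ was used only for $n=2$, at the end of §5.4. I have not determined whether it can be dropped there over all three fields.
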